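\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\T}{^{\mathsf T}}

\title{Sums of squares in the Deligne--Simpson problem\\ for orthogonal and symplectic groups}
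\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Deligne--Simpson problem asks which conjugacy classes contain an irreducible tuple of matrices with product one. It has been solved for $\GL(N)$, and is open for the other classical groups.

We prove that for orthogonal and symplectic groups, the answer cannot be given by polynomial inequalities and congruences in the Jordan data, even in combination with the answer for $\GL(N)$. We do this by counting the solutions exactly in several infinite families. One family of quadruples in $\SO(N)$ is solvable if and only if $N$ is a sum of two squares. For a family of triples, the number of solutions is the Hurwitz class number $H(4N+4)$. We obtain similar results for symplectic groups, and for the additive problem in $\mathfrak{so}(N)$.
\end{abstract}

\tableofcontents

\section{Introduction}

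Let $G\subset\GL(N)$ be a complex classical group, and let $C_1,\dots,C_k$ be conjugacy classes in $G$. The \emph{Deligne--Simpson problem} asks whether
\begin{equation}\label{eq-ds}
g_1\cdots g_k=1,\qquad g_i\in C_i,
\end{equation}
has a solution acting irreducibly on $\C^N$. Solutions correspond to local systems on a punctured sphere with prescribed local monodromy. The \emph{additive} problem asks the same question for $A_1+\dots+A_k=0$, with the $A_i$ in given adjoint orbits.

For $G=\GL(N)$, both problems are solved. After work of Simpson~\cite{Si}, Katz~\cite{Ka} and Kostov~\cite{Ko}, the additive problem was settled by Crawley-Boevey~\cite{CB2}. For the multiplicative problem, the sufficiency of his criterion is due to Crawley-Boevey--Shaw~\cite{CBS}, and its necessity to Crawley-Boevey--Hubery~\cite{CBHu} and Shu~\cite{Sh}. See also Hennecart~\cite{He}. The answer has the following features:
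\begin{itemize}
\item The Jordan data form a vector $\alpha$ in a Kac--Moody root lattice. Solvability means that $\alpha$ is a root satisfying a determinant or trace condition and certain quadratic inequalities.
\item When the expected dimension of the moduli space is zero, there is at most one irreducible solution up to conjugation.
\end{itemize}

For orthogonal and symplectic groups, no general criterion is available. Rigid solutions were classified by Bogner--Reiter~\cite{BR} for $\Sp(4)$, and by Dettweiler--Reiter~\cite{DR3} for $\SO(7)$ with monodromy group $G_2$. Jakob--Yun~\cite{JY} and Hiroe~\cite{Hi} studied versions of the problem for reductive groups with irregular singularities. A basic question is whether solvability for $\SO(N)$ and $\Sp(2n)$ is decided by solvability for the general linear group, together with further inequalities and parity conditions.

We answer this question in the negative. Let $N=2m+1$ with $m>0$ even, and consider the classes in $\SO(N)$ with Jordan forms
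\[
aI_m\oplus a^{-1}I_m\oplus 1,\quad bI_m\oplus b^{-1}I_m\oplus 1,\quad J_2^{\oplus m}\oplus1,\quad J_2^{\oplus m}\oplus1,
\]
where $a^{\pm1},b^{\pm1}$ are four distinct numbers. For every such $N$, the expected dimension is zero and the problem is solvable in $\GL(N)$. Our main result, Theorem~\ref{thm-main}, shows that the number of irreducible solutions in $\SO(N)$ is
\begin{equation}
\tfrac14\,\#\{(x,y)\in\Z^2\mid x^2+y^2=N\}.
\end{equation}
Solvability thus depends on the prime factorization of $N$, and the solvable ranks form an infinite set of density zero. The theorem also treats a family of triples, counted by class numbers, and the additive versions of both families, governed by the forms $x^2$ and $x^2+3y^2$. Theorem~\ref{thm-sp} gives a symplectic version. We do not give a criterion for arbitrary classes; we show that any such criterion must contain these arithmetic conditions.

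Orthogonal solutions are the fixed points of duality on the moduli space of $\GL(N)$ solutions. The main step is to show that in our families, duality is conjugate, by middle convolutions, to pullback along $z\mapsto-z$. This identity holds on the whole moduli space. It comes from the self-duality of rank two instantons, which we transport to non-zero eigenvalues by the rigidity of Poisson deformations. The fixed points then descend along $z\mapsto z^2$, and are counted by real roots of another root system.

Several ingredients have precedents. Involutions of quiver varieties built from duality and reflection functors were studied by Li~\cite{Li} and Nakajima~\cite{Na2}, and fixed points of diagram automorphisms by Henderson--Licata~\cite{HL}. The rigidity principle belongs to the theory of Namikawa~\cite{Nam} and Losev~\cite{Lo}. Conditions involving binary quadratic forms were found by Pascali--Petronio~\cite{PP} in the Hurwitz existence problem, the analogue of~\eqref{eq-ds} for symmetric groups.

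In \S\ref{s-back}, we collect the results on $\GL(N)$ and on quiver varieties that we need. In \S\ref{s-main}, we state the main theorem and deduce its consequences. In \S\ref{s-dual}, we prove the identity for duality. The count is carried out in \S\ref{s-proof}.

\subsection*{Conventions}
\begin{itemize}
\item We work over $\C$. \emph{Irreducible} always refers to the standard representation, and solutions are counted up to simultaneous conjugation.
\item $J_n$ is the unipotent Jordan block of size $n$.
\item $r_k(n)$ is the number of $x\in\Z^k$ with $x_1^2+\dots+x_k^2=n$.
\end{itemize}

\section{Background material}\label{s-back}

\subsection{Quivers and conjugacy classes}

\begin{definition}
Let $Q$ be a quiver without loops, with vertex set $I$. Write $\epsilon_i\in\Z^I$ for the simple roots and $(-,-)$ for the Cartan form, and set $p(\alpha)=1-\frac12(\alpha,\alpha)$. Roots satisfy $p\geq0$, with equality precisely for real roots.

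For a homomorphism $\chi$ from $\Z^I$ to an abelian group, let $\Sigma_\chi$ be the set of positive roots $\alpha\in\ker\chi$ such that $p(\alpha)>\sum_j p(\beta_j)$ whenever $\alpha=\sum_j\beta_j$ is a sum of at least two positive roots in $\ker\chi$. We regard $\lambda\in\C^I$ as the homomorphism $\alpha\mapsto\lambda\cdot\alpha$.

A module for the \emph{deformed preprojective algebra} $\Pi^\lambda(Q)$ is a representation of the doubled quiver $\bar Q$ satisfying
\[
\sum_{\mathrm{head}(a)=i}aa^*-\sum_{\mathrm{tail}(a)=i}a^*a=\lambda_i\qquad(i\in I).
\]
\end{definition}

\begin{construction}\label{c-star}
Suppose given $k$ conjugacy classes of $N\times N$ matrices. For the $i$-th class, choose a \emph{list} $(\xi_{i1},\dots,\xi_{iw_i})$ such that its elements $A$ satisfy $\prod_j(A-\xi_{ij})=0$.

Let $Q$ be the star-shaped quiver with centre $0$ and legs $[i,1],\dots,[i,w_i-1]$, oriented towards the centre. Set $\alpha_0=N$ and $\alpha_{[i,j]}=\operatorname{rank}\prod_{l\leq j}(A-\xi_{il})$. For $\beta\in\Z^I$, define its \emph{multiplicities} $m_{ij}=\beta_{[i,j-1]}-\beta_{[i,j]}$, where $[i,0]=0$ and $\beta_{[i,w_i]}=0$. Then
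\begin{equation}\label{eq-form}
(\beta,\beta)=\sum_{i,j}m_{ij}^2-(k-2)\beta_0^2 .
\end{equation}
In the additive case, set $\lambda_0=-\sum_i\xi_{i1}$ and $\lambda_{[i,j]}=\xi_{ij}-\xi_{i,j+1}$. In the multiplicative case, set $\chi(\beta)=\prod_{i,j}\xi_{ij}^{m_{ij}}$.
\end{construction}

\begin{theorem}\label{thm-gl}\leavevmode
\begin{enumerate}
\item For any $Q$, there is a simple $\Pi^\lambda(Q)$-module of dimension $\alpha$ if and only if $\alpha\in\Sigma_\lambda$. It is unique if $p(\alpha)=0$.
\item In Construction~\ref{c-star}, these simple modules correspond bijectively to irreducible additive solutions, by $A_i=a_ia_i^*+\xi_{i1}$, where $a_i$ is the arrow $[i,1]\to0$.
\item The multiplicative problem for $\GL(N)$ has an irreducible solution if and only if $\alpha\in\Sigma_\chi$. It is unique if $p(\alpha)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Theorem~1.2]{CB1} for (i), and \cite[\S3]{CB2} for (ii). For (iii), see \cite[Theorem~1.1]{CBHu} and \cite[Theorem~1.1.2]{Ka}.
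\end{proof}

\subsection{Quiver varieties}\label{s-qv}

Fix $\alpha\in\Sigma_0$. For $\lambda\cdot\alpha=0$, let $M_\lambda$ be the Hamiltonian reduction of $\Rep(\bar Q,\alpha)$ at $\lambda$. It parametrizes semisimple $\Pi^\lambda(Q)$-modules of dimension $\alpha$. Its coordinate ring is generated by traces of cycles, and has a filtration $F$ by degree, which the Poisson bracket lowers by $2$.

By \cite[Theorems~1.1--1.2]{CB1}, the moment map is flat, its zero fibre is reduced and irreducible, and simple modules are dense in $M_0$. In particular,
\[
\gr\C[M_\lambda]=\C[M_0]
\]
as graded Poisson algebras. The cone $M_0$ is normal and has symplectic, hence rational, singularities \cite{CB3,BS}.

\begin{definition}
An isomorphism $\phi\colon M_\lambda\to M_{\lambda'}$ is \emph{admissible} if it identifies the Poisson brackets and the filtrations. Its \emph{symbol} is the automorphism $\gr\phi$ of $M_0$.
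\end{definition}

\begin{lemma}\label{l-refl}
Suppose that $(\alpha,\epsilon_i)=0$ and $\lambda_i\ne0$, and put $\lambda'_j=\lambda_j-(\epsilon_i,\epsilon_j)\lambda_i$. The reflection functor at $i$ gives an admissible isomorphism $M_\lambda\to M_{\lambda'}$, which preserves simplicity and whose symbol is the identity.
\end{lemma}

\begin{proof}
We recall the construction from \cite[\S5]{CBH} and \cite[\S2]{CB1}; it is an equivalence of module categories. Collect the arrows at $i$, with signs, into maps $a\colon V_\oplus\to V_i$ and $b\colon V_i\to V_\oplus$ with $ab=\lambda_i$. Here $\dim V_\oplus=2\alpha_i$. Reduction by $\GL(V_i)$ replaces $(a,b)$ by $P=ba$, which ranges over the semisimple coadjoint orbit with eigenvalues $0,\lambda_i$ of equal multiplicity.

The reflection sends $P$ to $P-\lambda_i$ and leaves the other arrows unchanged. Translation by a scalar is an equivariant symplectic isomorphism of coadjoint orbits, so the resulting map is Poisson. Both it and its inverse change the trace of a cycle by a combination of traces of shorter cycles.
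\end{proof}

\subsection{Middle convolution}\label{s-mc}

Fix distinct points $z_1,\dots,z_k\in\C$. An additive solution defines a Fuchsian system $f'=\sum_iA_if/(z-z_i)$, and hence a local system on $\PP^1\setminus\{z_i\}$. An orbit is \emph{non-resonant} if no two of its eigenvalues differ by a non-zero integer. The local monodromy is then conjugate to $\exp(2\pi\mathrm iA_i)$.

For a star-shaped quiver, reflection at a vertex on a leg reorders the list and leaves the tuple $(A_i)$ unchanged. Reflection at the centre is additive middle convolution, combined with addition of scalars \cite[\S4]{CB2}. We use the following properties of Katz's multiplicative middle convolution $\MC_q$, where $q\neq1$.

\begin{enumerate}
\item On irreducible local systems of rank at least two, $\MC_q$ preserves irreducibility and is inverted by $\MC_{q^{-1}}$. The new local monodromies are determined by the old ones through Katz's rules \cite[Chapters~2 and~6]{Ka}. For fixed local monodromies, it is continuous on moduli spaces, by the matrix formulae of~\cite{DR1}.
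\item Consider a Fuchsian system of rank at least two with irreducible monodromy. Suppose that $\lambda_0\notin\Z$, and that the orbits before and after reflection at the centre are non-resonant. Then the reflection acts on the monodromy by $\MC_{\exp(-2\pi\mathrm i\lambda_0)}$, preceded and followed by the rank one twists corresponding to the added scalars~\cite{DR2}.
\item $\MC_{-1}$ exchanges orthogonal and symplectic irreducible local systems \cite[\S5]{DR1}.
\end{enumerate}

\section{Counting orthogonal and symplectic solutions}\label{s-main}

\subsection{The main theorem}

\begin{situation}\label{sit}
Let $N\geq5$ with $N\equiv1\pmod4$. Let $(k,r)$ be either $(4,2)$ or $(3,4)$, and write $N=rm+1$ and $h=r/2$.

In the \emph{multiplicative case}, choose $t_1,\dots,t_r\in\C^\times$ such that the $2r$ numbers $t_j^{\pm1}$ are distinct and no product $t_1^{\pm1}\cdots t_r^{\pm1}$ equals $1$. Define classes in $\SO(N)$ as follows.
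\begin{itemize}
\item $C_1$ is semisimple, with eigenvalues $t_1^{\pm1},\dots,t_h^{\pm1}$, each of multiplicity $m$, and $1$ of multiplicity one.
\item $C_2$ is defined in the same way, using $t_{h+1},\dots,t_r$.
\item $C_i$, for $3\leq i\leq k$, is unipotent of Jordan type $(2^{(N-1)/2},1)$.
\end{itemize}

In the \emph{additive case}, choose $\theta_1,\dots,\theta_r\in\C$ such that the $2r$ numbers $\pm\theta_j$ are distinct and no sum $\pm\theta_1\pm\dots\pm\theta_r$ vanishes. Define orbits in $\mathfrak{so}(N)$ as above, with $\pm\theta_j$, $0$ and `nilpotent' in place of $t_j^{\pm1}$, $1$ and `unipotent'.
\end{situation}

The $t_j$ are allowed to be roots of unity. The centralizers have dimensions $m^2,m^2,m^2+m,m^2+m$ if $k=4$, and $2m^2,2m^2,4m^2+2m$ if $k=3$. These add up to $(k-2)\dim\SO(N)$, so the expected dimension is always zero.

\begin{theorem}\label{thm-main}
In Situation~\ref{sit}, the number of irreducible orthogonal solutions is
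\begin{enumerate}
\item $r_2(N)/4$, in the multiplicative case with $k=4$;
\item $r_3(N+1)/12$, in the multiplicative case with $k=3$;
\item $1$ if $N$ is a square and $0$ otherwise, in the additive case with $k=4$;
\item $\frac12\#\{(x,y)\in\Z^2\mid x^2+3y^2=(N+1)/2\}$, in the additive case with $k=3$.
\end{enumerate}
In all four cases, and for every $N$, there are irreducible solutions in $\GL(N)$, respectively $\mathfrak{gl}(N)$.
\end{theorem}

The last assertion is Lemma~\ref{l-sigma}. The counts are proved in \S\ref{s-proof}, using the results of \S\ref{s-dual}. By Gauss's theorem on sums of three squares, the number in (ii) is the Hurwitz class number $H(4N+4)$.

\begin{example}
The first values are as follows.
\[
\begin{array}{c|cccccc}
N&5&9&13&17&21&25\\\hline
\text{(i)}&2&1&2&2&0&3\\
\text{(ii)}&2&2&4&3&2&6\\
\text{(iii)}&0&1&0&0&0&1\\
\text{(iv)}&1&0&2&1&0&2
\end{array}
\]
For $N=5$, one can compare with $\mathrm{Spin}(5)=\Sp(4)$, where $C_3$ lifts to the class of transvections. The two solutions in (ii) come from the two hypergeometric local systems given by the two choices of relative sign in lifting $C_1$ and $C_2$.
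\end{example}

\subsection{Consequences}

\begin{theorem}\label{thm-sp}
Let $m>0$ be even, and let $a^{\pm1},b^{\pm1}$ be four distinct numbers. Consider the classes in $\Sp(5m)\subset\GL(5m)$ with Jordan forms
\begin{gather*}
aI_m\oplus a^{-1}I_m\oplus I_{3m},\qquad bI_m\oplus b^{-1}I_m\oplus I_{3m},\\
(-I_m)\oplus I_{4m},\qquad -(J_3^{\oplus m}\oplus J_2\oplus I_{2m-2}).
\end{gather*}
Equation~\eqref{eq-ds} has exactly $r_2(2m+1)/4$ irreducible solutions in $\Sp(5m)$. It always has an irreducible solution in $\GL(5m)$.
\end{theorem}

\begin{proof}
Take $k=4$, $t_1=-a$ and $t_2=-b$ in Situation~\ref{sit}. Place the fourth puncture at $\infty$, and apply $\MC_{-1}$. Since $-1$ is not an eigenvalue of $C_4$, the new rank is $\sum_{i\leq3}\operatorname{rank}(g_i-1)=5m$.

By Katz's rules, at a finite puncture, $t_j^{\pm1}$ becomes $-t_j^{\pm1}$, a block $J_l$ becomes $-J_{l-1}$, and the remaining blocks are $1$. At $\infty$, a block $J_l$ becomes $-J_{l+1}$, and the remaining blocks are $-1$. This gives the stated classes. The result follows from Theorem~\ref{thm-main} and properties (i) and (iii) in \S\ref{s-mc}.
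\end{proof}

\begin{corollary}
Consider the Deligne--Simpson problem for $\SO(N)$, for $\Sp(2n)$, or for $\mathfrak{so}(N)$, with $k=4$. There are fixed eigenvalues for which solvability is not equivalent to any finite Boolean combination of
\begin{itemize}
\item solvability of the corresponding general linear problem, and
\item polynomial equations, inequalities and congruences to fixed moduli, in the numbers of Jordan blocks of each size and eigenvalue.
\end{itemize}
\end{corollary}

\begin{proof}
In our families, the numbers of Jordan blocks are affine functions of $m$, and the general linear problem is always solvable. Such a combination would therefore define an eventually periodic set of $m$. But the squares, and by Landau's theorem the sums of two squares, form sets of density zero, and both contain infinitely many $N\equiv1\pmod4$. An infinite set of density zero is not eventually periodic.
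\end{proof}

\section{Duality as a diagram automorphism}\label{s-dual}

Throughout this section, $k,r,m,N$ are as in Situation~\ref{sit}, and tuples are not required to preserve a bilinear form.

\subsection{The moduli spaces}

\begin{construction}\label{c-uv}
For $u,v\in\C^r$, set $c=-\frac12\sum_j(u_j+v_j)$. Take the lists
\[
(u_1,\dots,u_r,0),\qquad(v_1,\dots,v_r,0),\qquad(0,c),
\]
with multiplicities $(m,\dots,m,1)$, $(m,\dots,m,1)$ and $(\frac{N+1}2,\frac{N-1}2)$. The last list is used twice if $k=4$. This defines $Q$, $\alpha$ and $\lambda$, with $\lambda\cdot\alpha=0$. Write $M(u,v)=M_\lambda$.

The quiver has two \emph{long} legs, with dimensions $N-m,N-2m,\dots,1$, and $k-2$ \emph{short} legs, each with one vertex. We call the last vertices of the long legs the \emph{tips}. Removing the tips leaves an extended Dynkin quiver, of type $\tilde D_4$ if $k=4$ and $\tilde E_7$ if $k=3$. The tips are attached to two of its extending vertices.

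Let $\sigma$ be the involution of $Q$ that exchanges the long legs, and also exchanges the short legs if $k=4$. Let $D$ be the automorphism
\[
(a,a^*)\longmapsto\bigl((a^*)\T,-a\T\bigr)
\]
of $\Rep(\bar Q,\alpha)$. Both are linear and symplectic. They induce admissible isomorphisms
\[
\sigma\colon M(u,v)\to M(v,u),\qquad D\colon M(u,v)\to M(-u,-v).
\]
On tuples, $\sigma$ permutes the $A_i$, and $D$ sends $A_i$ to $-A_i\T$.
\end{construction}

\begin{lemma}\label{l-sigma}
We have $\alpha\in\Sigma_0$. Consequently, all the problems in Situation~\ref{sit} have irreducible general linear solutions.
\end{lemma}

\begin{proof}
The number $(\alpha,\epsilon_i)$ is $1-m$ at the tips, $-1$ on the short legs, and $0$ elsewhere. Thus $\alpha$ is in the fundamental region. By \cite[\S5]{CB2}, such a vector on a star-shaped quiver can fail to be in $\Sigma_0$ only if its support is an extended Dynkin diagram with at most one vertex added. This is not the case for $Q$.

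Finally, $\Sigma_0\cap\ker\chi\subset\Sigma_\chi$ for every $\chi$, so Theorem~\ref{thm-gl} applies.
\end{proof}

\begin{construction}\label{c-R}
Lemma~\ref{l-refl} applies at the centre and at the vertices of the long legs other than the tips. On the legs, reflections exchange adjacent entries of $u$ or of $v$. At the centre, reflection replaces $(u_1,v_1)$ by $(-v_1,-u_1)$.

Let $\theta$ be as in Situation~\ref{sit}, and set
\[
u^\circ=(\theta_1,-\theta_1,\dots,\theta_h,-\theta_h),\qquad
v^\circ=(\theta_{h+1},-\theta_{h+1},\dots,\theta_r,-\theta_r).
\]
Then $c=0$, and the simple points of $M(u^\circ,v^\circ)$ are the irreducible $\mathfrak{gl}(N)$ solutions of our additive problem. After reordering the lists, $D$ becomes an automorphism of $M(u^\circ,v^\circ)$, still denoted by $D$.

For $j=1,\dots,h$ in turn, move $-\theta_j$ and $-\theta_{h+j}$ to the front of the two lists, and reflect at the centre. This replaces them by $\theta_{h+j}$ and $\theta_j$. A final reordering gives an admissible isomorphism
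\[
R\colon M(u^\circ,v^\circ)\longrightarrow M(\theta,\theta),
\]
which preserves simplicity and has trivial symbol. All these reflections are defined, since the numbers $\pm\theta_j$ are distinct.
\end{construction}

\subsection{The additive version}

\begin{lemma}\label{l-zero}
The automorphisms $D$ and $\sigma$ of $M_0$ are equal.
\end{lemma}

\begin{proof}
We use the ADHM description of instantons \cite{Do}, \cite[Chapter~2]{Na1}. A datum on vector spaces $V,W$ consists of $B_1,B_2\in\End V$, $i\colon W\to V$ and $j\colon V\to W$, with $[B_1,B_2]+ij=0$. It is \emph{regular} if no proper $B$-invariant subspace contains $\operatorname{im}i$, and no non-zero one lies in $\ker j$. Regular data modulo $\GL(V)$ correspond bijectively to vector bundles on $\PP^2$ with $c_2=\dim V$ and a framing by $W$ along the line at infinity. Dualizing the monad shows that the dual framed bundle corresponds to
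\[
(B_1\T,B_2\T,-j\T,i\T)\quad\text{on }V^*,W^* .
\]

Suppose that $\dim W=2$, and let $\varepsilon\colon W\to W^*$ be given by a symplectic form. A framed bundle of rank two has trivial determinant, so it is isomorphic to its dual by a map restricting to $\varepsilon$ at infinity. Hence there is an isomorphism $g\colon V\to V^*$ such that $(g,\varepsilon)$ identifies the datum with its dual. It is unique, since $\operatorname{im}i$ generates $V$.

Now let $\Gamma\subset\mathrm{SL}(2)$ be the quaternion group if $k=4$, and the binary octahedral group if $k=3$. Its McKay graph is $Q$ without the tips. Label it so that the tips are attached to the trivial character and to a character $\rho$ of order two. Every irreducible representation of $\Gamma$ is self-dual, and tensoring with $\rho$ acts on the graph by $\sigma$.

By the McKay correspondence, $\Rep(\bar Q,\alpha)$ is the symplectic vector space of $\Gamma$-equivariant quadruples $(B_1,B_2,i,j)$, where $W=1\oplus\rho$ and the multiplicities of $V$ are given by $\alpha$. A simple $\Pi^0(Q)$-module $X$ gives a regular datum, because the subspace generated by $\operatorname{im}i$, and the largest invariant subspace of $\ker j$, both give submodules.

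As $\det W=\rho$, the map $\varepsilon\colon W\to W^*\otimes\rho$ is equivariant. By uniqueness, so is $g\colon V\to V^*\otimes\rho$. Thus the isomorphism class of $X$ is fixed by the operation of dualizing the datum and tensoring with $\rho$.

This operation is symplectic, and on each arrow it agrees with $\sigma D$ up to a non-zero scalar. It therefore differs from $\sigma D$ by a rescaling $(a,a^*)\mapsto(c_aa,c_a^{-1}a^*)$. Since $Q$ is a tree, such a rescaling is induced by scalars at the vertices. Hence $\sigma DX\simeq X$. Simple modules are dense in $M_0$, and the lemma follows.
\end{proof}

The next lemma is a form of the rigidity of filtered Poisson deformations \cite{Nam,Lo}. We include a proof.

\begin{lemma}\label{l-rigid}
Two admissible isomorphisms $M_\lambda\to M_{\lambda'}$ with the same symbol are equal.
\end{lemma}

\begin{proof}
Let $\psi\ne1$ be a filtered Poisson automorphism of $\C[M_\lambda]$ with $\gr\psi=1$. Let $s$ be maximal such that $(\psi-1)F_n\subset F_{n-s}$ for all $n$. All cycles in $\bar Q$ have even length, so $s\geq2$. The map $\psi-1$ induces a non-zero Poisson derivation of $\C[M_0]$ of degree $-s$. Contracting it with the symplectic form, which has weight $2$, gives a non-zero closed $1$-form $\eta$ of weight $2-s$ on the smooth locus.

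Let $\pi\colon Y\to M_0$ be a resolution. Since $M_0$ has canonical singularities, $\eta$ extends to $Y$ by~\cite{GKKP}. Since $M_0$ is contractible, normal and has rational singularities, we have $R^1\pi_*\C=0$ and $H^1(Y;\C)=0$. Thus $\eta=df$ for a holomorphic function $f$, which descends to $M_0$ by normality.

Normalize $f$ to vanish at the vertex of the cone. Then $f(t\cdot x)=t^{2-s}f(x)$ for $t\in\C^\times$. Letting $t\to0$ gives $f=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm-add}
We have $R\circ D=\sigma\circ R$ on $M(u^\circ,v^\circ)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l-refl}, the two sides are admissible, with symbols $D$ and $\sigma$. Apply Lemmas~\ref{l-zero} and~\ref{l-rigid}.
\end{proof}

\subsection{The multiplicative version}

We transfer Theorem~\ref{thm-add} to local systems by a density argument. The last step in the following proof is the usual argument for matrices whose commutator has rank one; compare Guralnick~\cite{Gu}.

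\begin{lemma}\label{l-dense}
Fix non-resonant orbits $O_1,\dots,O_k\subset\mathfrak{gl}(N)$ whose traces add up to zero. In the moduli space of irreducible local systems with local monodromies $\exp(2\pi\mathrm iO_i)$, those coming from Fuchsian systems with residues in the $O_i$ are dense.
\end{lemma}

\begin{proof}
The moduli space is a complex manifold. By non-resonance, each of its points corresponds to a unique logarithmic connection $(E,\nabla)$ with residues $A_i\in O_i$, and this holds in families. We have $\deg E=0$, and we must show that $E$ is trivial on a dense subset. Let $K$ be the canonical bundle of $\PP^1$. The tangent space is the first hypercohomology of
\[
\End E\xrightarrow{\ \nabla\ }\mathcal F,\qquad
\mathcal F=\bigl\{\phi\in\End E\otimes K(\textstyle\sum z_i)\bigm|\operatorname{res}_{z_i}\phi\in[\End E_{z_i},A_i]\bigr\}.
\]

Suppose that $E$ is non-trivial on a non-empty open set. Shrinking it, we may assume that the splitting type is constant. The map from the tangent space to $H^1(\End E)$ is then zero, so $H^1(\End E)\to H^1(\mathcal F)$ is injective. By Serre duality, every $\xi\in H^0(\End E\otimes K)$ has the form $\xi=\nabla\circ a-a\circ\nabla$, where $a$ is a section of $\mathcal F^*\otimes K\subset\End E$.

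The bundle $E$ has two summands whose degrees differ by at least $2$, so we can take $\xi$ of generic rank one. The eigenvalues of $a$ are constant. Subtracting one of them, we may assume that $a$ is singular, and $a\ne0$ since $\xi\neq0$. Work at the generic point of $\PP^1$. If $\xi$ vanishes on $\ker a$, then $\ker a$ is preserved by $\nabla$. Otherwise, $\xi e=-a\nabla e\ne0$ for some $e\in\ker a$. Then $\operatorname{im}\xi\subset\operatorname{im}a\otimes K$, so $\operatorname{im}a$ is preserved by $\nabla$. Both cases contradict irreducibility.
\end{proof}

In the multiplicative case of Situation~\ref{sit}, choose $\theta_j$ with $t_j=\exp(2\pi\mathrm i\theta_j)$. These satisfy the additive hypotheses. Take the punctures to be $(1,-1,2,-2)$ if $k=4$, and $(1,-1,0)$ if $k=3$. Then $\sigma$ acts on Fuchsian systems as pullback along $z\mapsto-z$, and we denote this map of $\PP^1$ by $\sigma$ as well.

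Let $\mathcal L(u,v)$ be the moduli space of irreducible local systems whose local monodromies are the exponentials of the orbits in Construction~\ref{c-uv}. At every stage of Construction~\ref{c-R}, the entries of $u$ and $-v$ are a permutation of the $\pm\theta_j$, and $-c$ is one of $0$, $\theta_1+\theta_{h+1}$ and $\sum_j\theta_j$. By the hypotheses on $t$, all orbits are non-resonant and $\lambda_0\notin\Z$. Hence \S\ref{s-mc} gives a homeomorphism
\[
\mathcal R\colon\mathcal L(u^\circ,v^\circ)\longrightarrow\mathcal L(\theta,\theta)
\]
which agrees with $R$ on monodromies of Fuchsian systems.

\begin{theorem}\label{thm-mult}
For every $\mathcal V\in\mathcal L(u^\circ,v^\circ)$, we have $\mathcal R(\mathcal V^*)\simeq\sigma^*\mathcal R(\mathcal V)$.
\end{theorem}

\begin{proof}
Both sides are continuous in $\mathcal V$, with values in a Hausdorff space. By Theorem~\ref{thm-add}, they agree when $\mathcal V$ comes from a Fuchsian system with the given residues. Now apply Lemma~\ref{l-dense}.
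\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm-main}}\label{s-proof}

\subsection{Reduction to counting roots}

An irreducible tuple isomorphic to its dual preserves a non-degenerate bilinear form, unique up to scale. This form is symmetric because $N$ is odd. Moreover, $\mathrm O(N)=\SO(N)\times\{\pm1\}$, and conjugacy classes in $\mathrm O(N)$, as well as its adjoint orbits, are determined by Jordan forms.

Thus the irreducible orthogonal solutions are precisely the irreducible general linear solutions fixed by duality. By Theorems~\ref{thm-add} and~\ref{thm-mult}, it remains to count the fixed points of $\sigma$ in $\mathcal L(\theta,\theta)$ and in the simple locus of $M(\theta,\theta)$. Both counts use the following lemma.

\begin{lemma}\label{l-roots}
Let $Q'$ be an extended Dynkin quiver with minimal imaginary root $\delta$. Attach a new vertex $\infty$ by one arrow to an extending vertex. Let $\chi$ be a homomorphism on the enlarged root lattice, which is trivial on $\delta$ and non-trivial on every real root of $Q'$. Then an integer vector $\beta$ with $\beta_\infty=1$ lies in $\Sigma_\chi$ if and only if $\beta\in\ker\chi$ and $p(\beta)=0$.
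\end{lemma}

\begin{proof}
We have $(\beta,\delta)=-1$, so $p(\beta+n\delta)=p(\beta)+n$. For a real root $\gamma$ of $Q'$, the reflections satisfy $s_\gamma s_{\delta-\gamma}\beta\equiv\beta+\gamma$ modulo $\delta$. Hence $\beta$ is conjugate under the Weyl group to $\epsilon_\infty+p(\beta)\delta$. In particular, $\beta$ is a positive real root whenever $p(\beta)=0$.

Assume that $\beta\in\ker\chi$. If $p(\beta)<0$, then $\beta$ is not a root. If $p(\beta)=n>0$, the decomposition $\beta=(\beta-n\delta)+\delta+\dots+\delta$ shows that $\beta\notin\Sigma_\chi$. If $p(\beta)=0$, consider a decomposition into at least two positive roots in $\ker\chi$. All but one of the terms are supported on $Q'$, and so are multiples of $\delta$. The remaining term has $p<0$, which is impossible. Thus $\beta\in\Sigma_\chi$.
\end{proof}

\subsection{The multiplicative case}

Put $t_0=(t_1\cdots t_r)^{-1}\ne1$. The local monodromies in $\mathcal L(\theta,\theta)$ are semisimple. At $z=\pm1$, the eigenvalues are $(t_1,\dots,t_r,1)$, with multiplicities $(m,\dots,m,1)$. At the other punctures they are $(1,t_0)$, with multiplicities $(\frac{N+1}2,\frac{N-1}2)$.

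By Schur's lemma, a fixed point of $\sigma$ has exactly two equivariant structures. These give two non-isomorphic descents along $z\mapsto z^2$, with possible singularities at $0$ and $\infty$. Conversely, an irreducible representation of odd dimension remains irreducible on a subgroup of index two. So the number of fixed points is half the total number of irreducible local systems with the following semisimple local monodromies.
\begin{itemize}
\item At $1$: eigenvalues $(t_1,\dots,t_r,1)$, with multiplicities $(m,\dots,m,1)$.
\item At $\infty$: eigenvalues $\pm1$, with multiplicities $(N\pm d_1)/2$.
\item If $k=4$, at $0$: eigenvalues $\pm1$, with multiplicities $(N\pm d_2)/2$; and at $4$: eigenvalues $(1,t_0)$, with multiplicities $(m+1,m)$.
\item If $k=3$, at $0$: eigenvalues $\pm1$, with multiplicities $(2m+1\pm d_2)/2$, and $\pm\sqrt{t_0}$, with multiplicities $(2m\pm d_3)/2$.
\end{itemize}
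Here $d_1,d_2$ range over odd integers and $d_3$ over even integers. We set $d_3=0$ if $k=4$.

The associated quiver is $Q'=\tilde D_4$ or $\tilde E_7$, with one extra vertex attached to an extending vertex. The dimension vector $\beta$ equals $1$ at the extra vertex. By~\eqref{eq-form},
\begin{equation}\label{eq-p}
4p(\beta)=\begin{cases}2N-d_1^2-d_2^2,&k=4,\\ N+1-d_1^2-d_2^2-d_3^2,&k=3.\end{cases}
\end{equation}

We check the hypotheses of Lemma~\ref{l-roots}. First, $\chi(\delta)=t_0t_1\cdots t_r=1$. Next, let $\gamma$ be a real root of $Q'$, and let $n_j$ be the multiplicity of $t_j$ in $\gamma$, for $1\leq j\leq r$. Let $\kappa$ be the multiplicity of $t_0$ if $k=4$, and half the total multiplicity of $\pm\sqrt{t_0}$ if $k=3$. Put $\nu=(n_j-\kappa)_j$, and let $e_1,e_2,e_3$ be the differences of multiplicities defined for $\gamma$ as $d_1,d_2,d_3$ are for $\beta$. Then \eqref{eq-form} and the definition of $\chi$ give
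\[
2=(\gamma,\gamma)=|\nu|^2+\tfrac12(e_1^2+e_2^2+e_3^2),\qquad\chi(\gamma)^2=\prod_jt_j^{2\nu_j}.
\]
The vector $\nu$ lies in $\Z^2$ if $k=4$, and in $\Z^4\cup(\Z+\frac12)^4$ if $k=3$. There are three possibilities.
\begin{itemize}
\item If $|\nu|^2=2$, then all $e_l$ vanish. The signs in $\chi(\gamma)$ cancel, so $\chi(\gamma)=t_i^{\pm1}t_j^{\pm1}\neq1$ for some $i\ne j$.
\item If $|\nu|^2=1$, then $\chi(\gamma)^2$ is $t_j^{\pm2}$ or $t_1^{\pm1}\cdots t_4^{\pm1}$, and is not $1$.
\item If $\nu=0$, then all $e_l$ are even, and exactly one is $\pm2$. So $\gamma$ is obtained from a multiple of $\delta$ by changing the sign of one eigenvalue, and $\chi(\gamma)=-1$.
\end{itemize}

By Lemma~\ref{l-roots} and Theorem~\ref{thm-gl}(iii), each $(d_l)$ with $p(\beta)=0$ and $\chi(\beta)=1$ contributes exactly one local system, and there are no others. When $p(\beta)=0$, equation~\eqref{eq-p} ensures that all the multiplicities are non-negative. We always have $\chi(\beta)=\pm1$, and replacing $d_1$ by $-d_1$ changes this sign, since $N$ is odd. The number of fixed points is therefore one quarter of the number of solutions of $p(\beta)=0$.

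If $k=4$, every representation $2N=d_1^2+d_2^2$ has $d_1,d_2$ odd. We obtain $r_2(2N)/4=r_2(N)/4$, which proves (i).

If $k=3$, then $N+1\equiv2\pmod4$, so every representation of $N+1$ as a sum of three squares has exactly one even term. This is the last term in one third of the cases. We obtain $r_3(N+1)/12$, which proves (ii).

\subsection{The additive case}

Let $\lambda$ be the parameter of $M(\theta,\theta)$. Its value is $-2\theta_1$ at the centre, $\theta_j-\theta_{j+1}$ at the $j$-th vertex of a long leg for $j<r$, and $\sum_j\theta_j$ on a short leg.

As before, a simple module fixed by $\sigma$ has exactly two equivariant structures, and they are not isomorphic. A simple equivariant module is either simple as a module or of the form $X\oplus\sigma X$. The latter is excluded since $N$ is odd. So we need half the number of simple equivariant modules of dimension $\alpha$.

We describe these using the split-quotient quiver $\hat Q$, as in~\cite{HL}. Keep one vertex from each pair exchanged by $\sigma$, and split each fixed vertex into two, one for each eigenspace of $\sigma$. If $a$ is a non-fixed arrow into the centre, with components $a_\pm$, then $a$ and $\sigma(a)$ together contribute $2a_+a_+^*\oplus2a_-a_-^*$ to the relation there. When $k=3$ there is one fixed arrow, which is block diagonal, and we rescale it by $\frac12$. Dividing the relations at the fixed vertices by $2$ then identifies equivariant modules with $\Pi^{\hat\lambda}(\hat Q)$-modules, where $\hat\lambda=\lambda/2$ at the split vertices and $\hat\lambda=\lambda$ elsewhere.

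Explicitly, $\hat Q$ has one long leg, whose innermost vertex is joined to two central vertices of dimensions $(N\pm d)/2$, with $d$ odd.
\begin{itemize}
\item If $k=4$, both central vertices are joined to one short vertex, of dimension $m$. Removing the tip leaves $Q'=\tilde A_3$.
\item If $k=3$, each central vertex is joined to its own short vertex, and these have dimensions $m\pm y$. Removing the tip leaves $Q'=\tilde E_6$.
\end{itemize}
In both cases, the tip has dimension $1$ and is attached to an extending vertex. The dimension vector $\beta$ satisfies $\hat\lambda\cdot\beta=\frac12\lambda\cdot\alpha=0$, and expanding the Cartan form gives
\begin{equation}\label{eq-padd}
2p(\beta)=\begin{cases}N-d^2,&k=4,\\ \frac12(N+1)-(d-y)^2-3y^2,&k=3.\end{cases}
\end{equation}

Direct substitution gives $\hat\lambda\cdot\delta=0$. Modulo $\delta$, the real roots of $Q'$ are the roots of the diagram $A_3$ or $E_6$ obtained by deleting the vertex next to the tip. On the simple roots of this diagram, $\hat\lambda$ takes the values
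\begin{align*}
&\theta_1+\theta_2,\quad-\theta_1\ \text{(twice)},&&k=4,\\
&\theta_2-\theta_3,\quad\theta_1-\theta_2,\quad-\theta_1\ \text{(twice)},\quad\tfrac12\textstyle\sum_j\theta_j\ \text{(twice)},&&k=3.
\end{align*}
As linear forms in $\theta$, these give the standard foldings of $A_3$ onto $B_2$ and of $E_6$ onto $F_4$. The value on any real root is therefore $\pm\theta_i$, or $\pm\theta_i\pm\theta_j$ with $i\neq j$, or $\frac12(\pm\theta_1\pm\dots\pm\theta_4)$. None of these vanishes.

By Lemma~\ref{l-roots} and Theorem~\ref{thm-gl}(i), the simple equivariant modules correspond bijectively to the solutions of $p(\beta)=0$. If $k=4$, these are the integers $d$ with $d^2=N$, which proves (iii). If $k=3$, put $x=d-y$ in~\eqref{eq-padd}. Since $(N+1)/2$ is odd, every solution of $x^2+3y^2=(N+1)/2$ has $d=x+y$ odd. This proves (iv), and completes the proof of Theorem~\ref{thm-main}.\qed

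\end{document}
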